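\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CN}{\mathbb{C}}
\newcommand{\NP}{\mathbf{NP}}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{A Short Proof of the Hardness of Tensor Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem, due to Schaefer and
\v{S}tefankovi\v{c} and to Shitov, that tensor rank over a field is as hard as
the existential theory of the field. The reduction consists of one block matrix,
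and the only fact about tensor rank it needs is a dimension count. It shows that
the problem is already hard if we only ask whether a given space of matrices is
spanned by matrices of rank one.
\end{abstract}

\section{Introduction}

A tensor over a field $\F$ is, for our purposes, an array
$T \in \F^{d_1 \times d_2 \times d_3}$, which we picture as a stack of $d_3$
matrices, its slices. The simplest tensors are the outer products
$u \otimes v \otimes w$ of three vectors over $\F$. The {\em rank} $\rk_\F(T)$ is
the least number of such products that add up to $T$. For a single slice this is
ordinary matrix rank, which Gaussian elimination computes.

With many slices the picture changes. H{\aa}stad~\cite{H90} proved that tensor
rank is $\NP$-complete over finite fields and $\NP$-hard over $\Q$, and Hillar and
Lim~\cite{HL13} extended the hardness to $\R$ and $\CN$. The exact complexity is
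that of the {\em existential theory} of $\F$, the problem of deciding whether a
sentence such as $(\exists z)[z \cdot z = 1+1]$ holds in $\F$. This was shown by
Schaefer and \v{S}tefankovi\v{c}~\cite[Theorem 1.1]{SS18} and by
Shitov~\cite{S16}. We give a simpler proof of their result, in the following form.

\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm that turns an existential sentence $\varphi$
into a tensor $T_\varphi$ with entries in $\{-1,0,1\}$ and an integer $k$ such
that, for every field $\F$,
\[ \varphi \text{ holds in } \F \iff \rk_\F(T_\varphi) \leq k. \]
Moreover, $T_\varphi$ has exactly $k$ slices, and they are linearly independent
over every field.
\end{theorem}

Since a bound on the rank is itself an existential statement, it follows that
tensor rank is complete for $\exists\Q$, $\exists\R$ and $\exists\CN$ over the
respective fields, and for $\NP$ over every finite field.

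The earlier proofs we know share a plan. They first encode equations in a matrix
$A_0 + x_1A_1 + \cdots + x_sA_s$ whose rank is to be minimized, where
$A_1, \ldots, A_s$ have to be linearly independent and of rank $1$. A slice
elimination lemma~\cite{HK71,H90,D13} then shows that the tensor with slices
$A_0, \ldots, A_s$ has rank $s$ plus that minimum. Most of the work lies in the
first step. Schaefer and \v{S}tefankovi\v{c} use a $3 \times 3$ determinant gadget
for each equation, link the occurrences of each variable by further entries, and
impose three conditions on the system to keep the gadgets from interfering. Shitov
uses a partial matrix indexed by triples of polynomials, and determines its
rank-$3$ completions by an induction over sums and products. One can also combine
the hardness of rank minimization for arbitrary $A_i$, due to Buss, Frandsen and
Shallit~\cite{BFS99}, with gadgets by Derksen~\cite{D14} that replace arbitrary
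$A_i$ by matrices of rank $1$.

We need neither matrix gadgets nor slice elimination. By standard manipulations,
$\varphi$ becomes the question whether some rank-$1$ matrix $Y$ with
$y_{11} \neq 0$ satisfies a system $q(Y) = 0$ of homogeneous linear equations.
The slices of $T_\varphi$ are the obvious basis of the space of all matrices
\[
\left(\begin{array}{cc|c}
y_{11} & 0 & * \\
0 & q(Y) & * \\ \hline
{*} & * & Y
\end{array}\right),
\]
where the stars are arbitrary. This space is spanned by rank-$1$ matrices exactly
if the answer to the question is yes. That observation, Lemma~\ref{lem:span}, is
the one new ingredient. The other three lemmas are routine, and we prove them so
that the argument depends on no outside result.

\begin{remark}
Shitov's theorem also covers integral domains, while ours, like that
of~\cite{SS18}, concerns fields. On the other hand, the last sentence of
Theorem~\ref{thm:main}, together with Lemma~\ref{lem:slices}, shows that testing
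whether a matrix space has a basis of rank-$1$ matrices is already as hard as
tensor rank in general. This special case was studied by Nakatsukasa, Soma and
Uschmajew~\cite{NSU17}.
\end{remark}

\section{Definitions and Tools}

\subsection{Tensors}

We write $u \otimes v$ for the matrix with entries $u(i)v(j)$, and
$u \otimes v \otimes w$ for the tensor with entries $u(i)v(j)w(\ell)$. The
matrices $u \otimes v$ are exactly those of rank at most $1$. The $\ell$-th
{\em slice} of $T = (t_{ij\ell})$ is the matrix obtained by fixing the last index
to be $\ell$. A {\em unit matrix} $E_{ij}$ has a $1$ in position $(i,j)$ and zeros
elsewhere. The following fact is well known; see, for example,
\cite[Appendix A]{NSU17}.

\begin{lemma}\label{lem:slices}
Suppose the slices $A_1, \ldots, A_k$ of $T$ are linearly independent over $\F$,
and let $L$ be their span. Then $\rk_\F(T) \leq k$ if and only if $L$ is spanned
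by matrices of rank $1$.
\end{lemma}

\begin{proof}
The equation $T = \sum_{i=1}^k u_i \otimes v_i \otimes w_i$ says that
$A_\ell = \sum_{i=1}^k w_i(\ell)\, u_i \otimes v_i$ for all $\ell$. So
$\rk_\F(T) \leq k$ if and only if $L$ lies in the span of $k$ matrices of rank at
most $1$. Since $\dim L = k$, such matrices must form a basis of $L$. Conversely,
every spanning set of $L$ contains a basis, and that basis has $k$ elements.
\end{proof}

\subsection{Logic and Complexity}

An {\em existential sentence} has the form $(\exists x)\,\psi(x)$, where $x$ is a
tuple of variables, and $\psi$ is built with $\wedge$, $\vee$ and $\neg$ from
equations between terms in $x$, $0$, $1$, $+$, $-$ and $\cdot$. The class
$\exists\F$ consists of the problems that reduce, in polynomial time, to deciding
such sentences over $\F$. It contains the rank problem for integer tensors: the
rank never exceeds $d_1d_2$, and for $k \leq d_1d_2$ the condition
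$T = \sum_{i=1}^k u_i \otimes v_i \otimes w_i$ is a system of equations of
polynomial size.

By a {\em quadratic system} we mean a list of polynomial equations of degree at
most $2$. It is standard that these capture $\exists\F$ (compare~\cite{BFS99}):
one gives a name to every subformula and every subterm, as in Tseitin's
transformation for Boolean formulas.

\begin{lemma}\label{lem:quad}
From an existential sentence $\varphi$ one can compute, in polynomial time, a
quadratic system with coefficients in $\{-1,0,1\}$ that is solvable in exactly
those fields in which $\varphi$ holds.
\end{lemma}

\begin{proof}
Let $\varphi = (\exists x)\,\psi(x)$. By De Morgan's laws we may assume that
$\psi$ is built with $\wedge$ and $\vee$ from literals $g = h$ and $g \neq h$.
For each node $\alpha$ of this formula tree, take new variables $s_\alpha$,
$w_\alpha$ and the equation
\[
\begin{array}{ll@{\qquad}ll}
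s_\alpha (g-h) = 0 & \text{if $\alpha$ is $g = h$}, &
s_\alpha = s_\beta s_\gamma & \text{if $\alpha$ is $\beta \wedge \gamma$},\\[2pt]
s_\alpha = w_\alpha (g-h) & \text{if $\alpha$ is $g \neq h$}, &
s_\alpha = s_\beta + s_\gamma & \text{if $\alpha$ is $\beta \vee \gamma$}.
\end{array}
\]
Fix $x$, and consider the equations at and below $\alpha$. By induction, a
solution with $s_\alpha \neq 0$ exists only if $\alpha$ is true. There is always a
solution with $s_\alpha = 0$: set all new variables to $0$. If $\alpha$ is true,
there is, again by induction, a solution with $s_\alpha = 1$: for $g \neq h$ take
$w_\alpha = (g-h)^{-1}$, and for a disjunction give one true child the value $1$
and the other child the value $0$. So after adding the equation $s_\psi = 1$ we
have a system that is solvable if and only if $\varphi$ holds.

To lower the degree, give each occurrence of a subterm in this system its own new
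variable $r$. Define it by $r = a$ if the subterm $a$ is a variable, $0$ or $1$,
and otherwise by $r = r' \pm r''$ or $r = r'r''$, where $r'$ and $r''$ name the
two operands. Then replace each of the earlier equations by the equation between
the names of its two sides.
\end{proof}

\section{Hardness of Tensor Rank}

Fix a field $\F$. None of the constructions below depends on this choice.

\subsection{A Rank-One Problem}

A quadratic equation in a vector $z$ is a linear equation in the matrix
$z \otimes z$. This linearization is folklore; see~\cite{BILPS19,GRT26} for uses
in other rank problems.

\begin{definition}
Let $q\colon \F^{n \times n} \to \F^m$ be a linear map. A {\em witness} for $q$ is
a matrix $Y = (y_{ij})$ of rank $1$ with $y_{11} \neq 0$ and $q(Y) = 0$.
\end{definition}

Given a quadratic system $S$, call its variables $z_2, \ldots, z_n$, and put
$z_1 = 1$, so that each equation takes the form
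$\sum_{i \leq j} c_{ij} z_i z_j = 0$. Let $q_S(Y)$ be the column vector that lists
the linear forms $\sum_{i \leq j} c_{ij} y_{ij}$, one for each equation, followed
by $y_{i1} - y_{1i}$ for $2 \leq i \leq n$.

\begin{lemma}\label{lem:lin}
The witnesses for $q_S$ are the non-zero multiples of the matrices $z \otimes z$,
where $z = (1, z_2, \ldots, z_n)$ solves $S$.
\end{lemma}

\begin{proof}
These matrices are witnesses by the definition of $q_S$. Conversely, scale a
witness $Y$ so that $y_{11} = 1$, and let $z_i = y_{i1} = y_{1i}$. Since $Y$ has
rank $1$, we have $y_{ij} = y_{i1}y_{1j} = z_iz_j$. So $Y = z \otimes z$, and
$q_S(Y) = 0$ says that $z$ solves $S$.
\end{proof}

\subsection{A Tensor Rank Problem}

Given a linear map $q\colon \F^{n \times n} \to \F^m$, let $L_q$ be the linear
space of all matrices
\begin{equation}\label{eq:L}
\begin{pmatrix} X(Y) & B \\ C & Y \end{pmatrix},
\qquad\text{where}\quad
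X(Y) = \begin{pmatrix} y_{11} & 0 \\ 0 & q(Y) \end{pmatrix}
\in \F^{(m+1) \times 2},
\end{equation}
and $Y \in \F^{n \times n}$, $B \in \F^{(m+1) \times n}$ and
$C \in \F^{n \times 2}$ are arbitrary. The two columns of $X(Y)$ have disjoint
supports, so
\begin{equation}\label{eq:or}
\rk X(Y) \leq 1 \iff y_{11} = 0 \ \text{ or }\ q(Y) = 0.
\end{equation}

\begin{lemma}\label{lem:span}
The space $L_q$ is spanned by matrices of rank $1$ if and only if $q$ has a
witness.
\end{lemma}

\begin{example}
For the single equation $z_2^2 - 2 = 0$, the space consists of the matrices
\[
\left(\begin{array}{cc|cc}
y_{11} & 0 & * & * \\
0 & y_{22} - 2y_{11} & * & * \\
0 & y_{21} - y_{12} & * & * \\ \hline
{*} & * & y_{11} & y_{12} \\
{*} & * & y_{21} & y_{22}
\end{array}\right).
\]
It has dimension $14$. Over $\Q$, all of its rank-$1$ members have $y_{11} = 0$.
Over $\R$, it also contains $(1,0,0,1,\sqrt{2}) \otimes (1,0,1,\sqrt{2})$. By
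Lemmas~\ref{lem:slices} and~\ref{lem:span}, we obtain a $5 \times 4 \times 14$
tensor whose rank is $14$ over $\R$ and larger over $\Q$. \qed
\end{example}

\begin{proof}[Proof of Lemma~\ref{lem:span}]
Suppose rank-$1$ matrices span $L_q$. Since $y_{11}$ does not vanish on all of
$L_q$, one of them has $y_{11} \neq 0$. Its submatrices $Y$ and $X(Y)$ have rank
at most $1$. By~\eqref{eq:or} we get $q(Y) = 0$, so $Y$ is a witness.

Conversely, take a witness. Together with the unit matrices $E_{ij}$,
$(i,j) \neq (1,1)$, it forms a basis of $\F^{n \times n}$. Each $Y$ in this basis
has rank $1$ and satisfies the right-hand side of~\eqref{eq:or}. We can therefore
write $X(Y) = a \otimes b$ and $Y = c \otimes d$, and then
\[
\begin{pmatrix} a \\ c \end{pmatrix} \otimes \begin{pmatrix} b \\ d \end{pmatrix}
= \begin{pmatrix} X(Y) & a \otimes d \\ c \otimes b & Y \end{pmatrix}
\]
is a rank-$1$ matrix in $L_q$. Subtracting a combination of these $n^2$ matrices
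from any member of $L_q$, we can clear its block $Y$, and with it $X(Y)$. What
remains is a combination of the unit matrices at the positions of $B$ and $C$, and
these are rank-$1$ members of $L_q$ as well.
\end{proof}

It remains to write down a basis of $L_q$. Representing a free entry by a unit
slice, as happens here for $B$ and $C$, is a device taken from
Derksen~\cite{D13}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be the system that Lemma~\ref{lem:quad} computes from $\varphi$, and let
$q = q_S$. The blocks $Y$, $B$ and $C$ in~\eqref{eq:L} have $k = n(n+m+3)$ entries
in total. For each of these entries, give $T_\varphi$ the slice obtained
from~\eqref{eq:L} by setting that entry to $1$ and the other $k-1$ to $0$. The
slices can be written down in polynomial time, have entries in $\{-1,0,1\}$, and
form a basis of $L_q$ over every field $\F$. Lemmas~\ref{lem:quad},
\ref{lem:lin}, \ref{lem:span} and~\ref{lem:slices}, in this order, give
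\begin{align*}
\varphi \text{ holds in } \F
 &\iff S \text{ is solvable in } \F \\
 &\iff q \text{ has a witness} \\
 &\iff L_q \text{ is spanned by matrices of rank } 1 \\
 &\iff \rk_\F(T_\varphi) \leq k. \qedhere
\end{align*}
\end{proof}

\subsection{Universality}

Schaefer and \v{S}tefankovi\v{c} also study how closely decompositions of tensors
can mirror algebraic sets. We do not pursue their notion of stable equivalence,
but note that in our construction the solutions can be read off directly. Say that
an expansion $\sum_i u_i \otimes v_i \otimes w_i$ {\em displays}
$z = (1, z_2, \ldots, z_n)$ if the lower right $n \times n$ block of some
$u_i \otimes v_i$ is a non-zero multiple of $z \otimes z$.

\begin{corollary}
Let $T$ and $k$ be built as above from a quadratic system $S$. Every expansion of
$T$ with $k$ terms displays some vector, and the vectors displayed by such
expansions are exactly the solutions of $S$.
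\end{corollary}

\begin{proof}
By the proof of Lemma~\ref{lem:slices}, the families $(u_i \otimes v_i)_i$ that
occur in these expansions are the bases of $L_{q_S}$ consisting of rank-$1$
matrices. By the proof of Lemma~\ref{lem:span}, every such basis has a member with
$y_{11} \neq 0$, the block $Y$ of every such member is a witness, and every
witness occurs in some such basis. Now apply Lemma~\ref{lem:lin}.
\end{proof}

\section{Open Questions}

The proof of Lemma~\ref{lem:lin} divides by $y_{11}$. Over $\Z$, the values of
$y_{11}$ in a rank-$1$ basis have greatest common divisor $1$, but our argument
does not force any of them to be a unit. Can the block matrix be modified so as to
give an equally short proof of Shitov's theorem for integral domains? Shitov also
treats symmetric rank, by a further reduction from tensor rank. Is there a
symmetric version of Lemma~\ref{lem:span} that avoids this second step?

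\end{document}
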